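# A short proof of Tom's classification of near-equal ribbon Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tom classified the pairs of ribbon Schur functions whose difference is a single Schur function $s_\nu$ with $\nu_3\le 1$: they form five infinite families. We give a short proof of the full theorem that uses no tableaux, Littlewood–Richardson coefficients or Schur positivity. The five identities come from one $2\times2$ determinant. For the converse, a signed count of coarsenings gives a polynomial equation that determines the end parts of the two compositions. The remaining parts are then almost all forced to equal $1$.

## 1. Introduction

A *composition* $\pi=(\pi_1,\dots,\pi_\ell)$ is a nonempty sequence of positive integers. It has *length* $\ell(\pi)=\ell$, *size* $|\pi|=\sum_i\pi_i$, *ends* $\pi_1$ and $\pi_\ell$, and *reverse* $\pi^*=(\pi_\ell,\dots,\pi_1)$. We write $1^d$ for a string of $d\geq 0$ ones. The *ribbon Schur function* $r_\pi$ is the skew Schur function of the diagram with row lengths $\pi_1,\dots,\pi_\ell$ in which consecutive rows overlap in exactly one column.

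Billera, Thomas and van Willigenburg [1] determined when $r_\alpha=r_\beta$. Tom [5] asked when $r_\alpha-r_\beta$ is a single Schur function, and proved the following.

**Theorem** (Tom [5, Theorem 3.1]). *Let $\alpha,\beta$ be compositions and let $\nu$ be a partition with $\nu_3\le1$. Then $r_\alpha-r_\beta=s_\nu$ if and only if $\nu=(a,b,1^d)$ with $a\ge b\ge2$ and $d\ge0$, and, up to reversing either or both of $\alpha$ and $\beta$, the pair is in the following table, where $c=b-1$.*

| Family | $\alpha$ | $\beta$ |
|---|---|---|
| I | $(b,1^d,a)$ | $(c,1^d,a+1)$ |
| II | $(a,b,1^d)$ | $(c,a+1,1^d)$ |
| III | $(1^{d+1},a,c)$ | $(1^{d+1},c,a)$ |
| IV | $(1,a,1^d,c)$ | $(1,c,1^d,a)$ |
| V | $(c,1^d,b,a-c)$ | $(b,1^d,c,a-c)$ |

### The previous proof

The only earlier proof I know of is Tom's. It obtains the five identities from a bijection between sets of Littlewood–Richardson tableaux [5, Theorem 3.4], followed by a tableau enumeration for each family. Its converse combines:

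- a parity argument showing that $\alpha$ and $\beta$ have different ends (Proposition 3.8);
- a separate classification when the row lengths differ, and its transpose (Theorem 3.9, Corollary 3.10);
- a lattice-point formula for a two-parameter family of Littlewood–Richardson coefficients, and a comparison of these counts (Lemmas 3.15, 3.17);
- a necessary condition for Schur positivity (Theorem 3.19);
- an analysis of adjacent parts (Lemma 3.22 and the proof of Theorem 3.11).

### What is new

The proof below removes the tableau bijection, the enumerations, the lattice-point counts, the positivity theorem and the use of transposition. It uses no result of [5].

Its main point is that the polynomial $(1-z^{\pi_1})(1-z^{\pi_\ell})$ is, up to sign, a *linear* function of $r_\pi$. This gives the values of the ends of $\alpha$ and $\beta$ at the outset. Comparing sizes then leaves at most one interior part greater than $1$ in each composition, and it only remains to locate that part.

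Several ideas are borrowed. Comparing ribbons through their coarsenings is the method of [1], also used in [5]. Our formula for the ends is an exact, signed version of the count that Tom makes modulo $2$, for a single part size, in [5, Proposition 3.8]. The adjacency argument in Step 4 follows the end of his proof. Combining Giambelli's determinant with the ribbon product rule goes back to Lascoux and Pragacz [2].

### Classical facts used

The complete homogeneous symmetric functions $h_1,h_2,\dots$ are algebraically independent. Put $h_\pi=h_{\pi_1}\cdots h_{\pi_\ell}$. Write $\kappa\succeq\pi$ if $\kappa$ is a *coarsening* of $\pi$, that is, $\kappa$ is obtained by summing blocks of consecutive parts of $\pi$ (possibly $\kappa=\pi$). Let $\rho\cdot\tau$ denote concatenation. Let $\rho\odot\tau$ be obtained from $\rho\cdot\tau$ by merging the last part of $\rho$ with the first part of $\tau$.

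We use two formulas of MacMahon ([4, §§168–169]; see [1, Proposition 2.1 and (2.2)]):

$$r_\pi=\sum_{\kappa\succeq\pi}(-1)^{\ell(\pi)-\ell(\kappa)}h_\kappa, \tag{1}$$

$$r_\rho\, r_\tau=r_{\rho\cdot\tau}+r_{\rho\odot\tau}. \tag{2}$$

By (1), $r_{\pi^*}=r_\pi$. A hook is a ribbon, so $s_{(n,1^m)}=r_{(n,1^m)}$. Hence the $2\times2$ case of Giambelli's formula [3, I.3, Example 9] reads

$$s_{(a,b,1^d)}=r_{(a,1^{d+1})}\,r_{(c)}-r_{(c,1^{d+1})}\,r_{(a)}\qquad(a\ge b\ge2,\ c=b-1). \tag{3}$$

## 2. The five identities

Let $\nu=(a,b,1^d)$ with $b\geq2$. Using reversal, write (3) in two ways and expand by (2). Each time, two of the four terms cancel:

$$
\begin{aligned}
s_\nu&=r_{(c)}\,r_{(1^{d+1},a)}-r_{(c,1^{d+1})}\,r_{(a)}=r_{(b,1^d,a)}-r_{(c,1^d,a+1)},\\
s_\nu&=r_{(1^{d+1},a)}\,r_{(c)}-r_{(1^{d+1},c)}\,r_{(a)}=r_{(1^{d+1},a,c)}-r_{(1^{d+1},c,a)}.
\end{aligned}
$$

These are families I and III. Next, expanding $r_\rho r_\tau=r_{\rho^*}r_\tau$ by (2) gives

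$$r_{\rho\cdot\tau}-r_{\rho^*\cdot\tau}=r_{\rho^*\odot\tau}-r_{\rho\odot\tau}.$$

For the following choices of $\rho$ and $\tau$, the two sides are the differences $r_\alpha-r_\beta$ of the indicated families.

| $\rho$ | $\tau$ | Left side | Right side |
|---|---|---|---|
| $(c,a)$ | $(1^{d+1})$ | III | II |
| $(c,1^d,a)$ | $(1)$ | IV | I |
| $(c,1^d,b)$ | $(a-c)$ | V | I |

So all five differences equal $s_\nu$.

## 3. Three linear statistics

It is convenient to drop the signs in (1) and put

$$U_\pi=\sum_{\kappa\succeq\pi}h_\kappa .$$

Fix $N$, and let $y_s=h_sh_{N-s}$ for $0<s<N$. Thus $y_s=y_t$ exactly when $t=s$ or $t=N-s$. For a composition $\pi$ of $N$ with $\ell\ge2$ parts, define

$$E(\pi)=(1-z^{\pi_1})(1-z^{\pi_\ell}),\qquad Q(\pi)=\sum_{i=1}^{\ell-1}y_{\pi_1+\dots+\pi_i}.$$

If $\pi\ne(1^N)$ begins with exactly $m$ ones and finishes with exactly $n$ ones, also define

$$H(\pi)=(m+1)(n+1).$$

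**Lemma.** *For each $F\in\{E,Q,H\}$ there is a linear map, on the symmetric functions of degree $N$, that sends $U_\pi$ to $F(\pi)$ whenever $F(\pi)$ is defined.*

*Proof.* The sum $Q(\pi)$ consists of the terms of $U_\pi$ with exactly two factors.

The coarsenings of $\pi$ with exactly one part greater than $1$ are $(1^s,N-s-t,1^t)$ for $0\le s\le m$ and $0\le t\le n$. So $H(\pi)$ is the sum of the coefficients in $U_\pi$ of the monomials $h_jh_1^{N-j}$ with $j\ge2$.

For $E$, put $g(n)=z^{N-n}-z^N$ and define a linear map by

$$h_\kappa\longmapsto(-1)^{\ell(\kappa)-1}\sum_i g(\kappa_i).$$

The image of $U_\pi$ is a sum over coarsenings of $\pi$ with one marked part. To choose such a coarsening, write $\pi=\sigma\cdot\rho\cdot\tau$, where $\sigma$ and $\tau$ may be empty, merge $\rho$ into the marked part, and coarsen $\sigma$ and $\tau$ arbitrarily. The image is therefore

$$\sum_{\pi=\sigma\cdot\rho\cdot\tau}\varepsilon(\sigma)\,g(|\rho|)\,\varepsilon(\tau),\qquad\text{where}\quad\varepsilon(\sigma)=\sum_{\kappa\succeq\sigma}(-1)^{\ell(\kappa)},\quad \varepsilon(\varnothing)=1.$$

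By the binomial theorem, $\varepsilon(\sigma)$ is $-1$ if $\sigma$ has one part and $0$ if it has more. What remains is

$$g(N)-g(N-\pi_1)-g(N-\pi_\ell)+g(N-\pi_1-\pi_\ell)=E(\pi).$$

When $\ell=2$ the fourth term does not arise, but the formula still holds because $g(0)=0$. ∎

## 4. The converse

Suppose that $r_\alpha-r_\beta=s_\nu$ with $\nu_3\le1$. By homogeneity, $\alpha$, $\beta$ and $\nu$ have the same size $N$.

### Step 1. A relation among four ribbons

By (1), setting $h_n=t$ for all $n\geq1$ sends $r_\pi$ to $t(t-1)^{\ell(\pi)-1}$. At $t=2$ every ribbon Schur function takes the value $2$, so none is a difference of two others. Hence $\nu$ is not a hook, and $\nu=(a,b,1^d)$ with $a\geq b\ge2$. Put

$$c=b-1,\qquad A=(b,1^d,a),\qquad B=(c,1^d,a+1).$$

By Section 2, $r_\alpha-r_\beta=r_A-r_B$. Since $A$ and $B$ have the same length, the same specialization shows that $\alpha$ and $\beta$ have a common length $R$.

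Let $(\gamma,\delta)=(\alpha,\beta)$ if $R-d$ is even, and $(\gamma,\delta)=(\beta,\alpha)$ if $R-d$ is odd. The substitution $h_n\mapsto-h_n$ sends $r_\pi$ to $(-1)^{\ell(\pi)}U_\pi$, so

$$U_\gamma-U_\delta=U_A-U_B. \tag{4}$$

The unique term of $U_\pi$ with the most factors is $h_\pi$, and $h_A\ne h_B$. Comparing the terms of (4) with the most factors gives $R\ge d+2$, and

$$h_\gamma=h_A,\ \ h_\delta=h_B\quad\text{if }R=d+2;\qquad\quad h_\gamma=h_\delta\quad\text{if }R>d+2. \tag{5}$$

By the Lemma, (4) also gives

$$F(\gamma)-F(\delta)=F(A)-F(B)\qquad\text{for }F=E,Q,H. \tag{6}$$

We will use $H$ only once we know that all four compositions have a part greater than $1$.

### Step 2. The ends

Write $\gamma=(p,\dots,q)$ and $\delta=(u,\dots,v)$. For $F=E$, equation (6) reads

$$(1-z^p)(1-z^q)-(1-z^u)(1-z^v)=z^c(1-z)(1-z^{a-c}). \tag{7}$$

Suppose first that no end of $\gamma$ equals an end of $\delta$. Expand (7) as

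$$z^u+z^v+z^{p+q}+z^a+z^b=z^p+z^q+z^{u+v}+z^{a+1}+z^c .$$

Neither $p$ nor $q$ is among $u,v,p+q$, so $\{p,q\}=\{a,b\}$ as multisets. Likewise $\{u,v\}=\{a+1,c\}$. In each composition the $R-2\ge d$ interior parts then sum to $d$. So they are all $1$, and $R=d+2$. This is **family I**.

From now on $\gamma$ and $\delta$ have a common end $w$. After reversals, $q=v=w$, and (7) becomes

$$(1-z^w)(z^u-z^p)=z^c(1-z)(1-z^{a-c}).$$

Comparing in turn the lowest terms, the degrees, and the coefficients of $z^{c+1}$ gives

$$u=c<p,\qquad p+w=a+1,\qquad w=1\ \text{ or }\ p=b. \tag{8}$$

### Step 3. The other parts

Suppose that $R=d+2$. By (5), $\gamma$ and $\delta$ are rearrangements of $A$ and $B$. As $\delta$ begins with $c$, its last part $w$ is $1$ or $a+1$. So (8) forces $w=1$ and $p=a$, and

$$\alpha=\gamma=(a,1^i,b,1^{d-i}),\qquad\beta=\delta=(c,1^j,a+1,1^{d-j}),\qquad 0\le i,j<d. \tag{9}$$

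Suppose instead that $R>d+2$. By (5), $\gamma$ and $\delta$ have the same multiset of parts. With the last part $w$ removed, this multiset still contains the two different first parts $p$ and $c$. Since $w+p+c=a+b$, the other $R-3\ge d$ parts sum to $d$. So they are all $1$, $R=d+3$, and

$$\beta=\gamma=(p,1^i,c,1^{d-i},w),\qquad\alpha=\delta=(c,1^j,p,1^{d-j},w),\qquad 0\le i,j\le d. \tag{10}$$

It remains to find $i$ and $j$.

### Step 4. The case $w\ge2$

Here (10) holds, with $p=b$ and $w=a-c$ by (8). All parts of $\gamma$ and $\delta$ are smaller than $a=c+w$.

The monomial $h_B$ has coefficient $-1$ on the right of (4), so it occurs in $U_\delta$. Thus merging two adjacent parts of $\delta$ produces the parts $a+1,c,1^d$. The new part must be $a+1$, so the two merged parts have values $b$ and $w$. Both exceed $1$, so either $j=d$, or $j=0$ and $c=w$. In both cases $\delta=(c,1^d,b,w)$ up to reversal.

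In the same way $h_A$ occurs in $U_\gamma$, so $\gamma$ has adjacent parts with values $c$ and $w$. If $c\ge2$, then either $i=d$, or $i=0$ and $b=w$. If $c=1$, then $\gamma$ does not depend on $i$. In all cases $\gamma=(b,1^d,c,w)$ up to reversal. This is **family V**.

### Step 5. The case $w=1$

Now $p=a$. Put $e=1$ in case (9) and $e=0$ in case (10). Both cases take the form

$$\gamma=(a,1^i,c+e,1^k),\qquad\delta=(c,1^j,a+e,1^m),$$

where $k,m\ge1$ and $i+k=j+m=d+1-e$. The pair with $i=j=0$ is

$$\gamma=(a,c+e,1^{d+1-e}),\qquad\delta=(c,a+e,1^{d+1-e}). \tag{11}$$

This is **family II** if $e=1$ and, after reversal, **family III** if $e=0$.

*Suppose that $c\ge2$.* Then $H(A)=H(B)=1$, $H(\gamma)=k+1$ and $H(\delta)=m+1$. By (6), $k=m$, and hence $i=j$. The last $k$ terms of $Q(\gamma)$ and $Q(\delta)$ now agree, so

$$Q(\gamma)-Q(\delta)=\sum_{s=0}^{i}(y_{a+s}-y_{c+s}),\qquad Q(A)-Q(B)=y_{b+d}-y_c=y_a-y_c .$$

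By (6) again,

$$y_{a+1}+\dots+y_{a+i}=y_{c+1}+\dots+y_{c+i}.$$

If $i=0$ we have (11). Otherwise $y_{c+1}=y_{a+s}$ for some $1\le s\le i$. As $a>c$, this means $a+s=N-c-1=a+d$, so $i\ge d$. Since $k=d+1-e-i\ge1$, we get $e=0$, $i=j=d$ and $k=m=1$. After reversal, this is **family IV**.

*Suppose that $c=1$.* Then $H(A)=1$, $H(B)=d+2$ and $H(\delta)=(j+2)(m+1)$. By (6) and $j+m=d+1-e$,

$$H(\gamma)=(j+2)(m+1)-(d+1)=j(m-1)+d+3-2e .$$

If $e=0$, then $\gamma=(a,1^{d+2})$ and $H(\gamma)=d+3$, so $j(m-1)=0$. If $e=1$, then $H(\gamma)=d+1-i$, so $i=j(m-1)=0$. In both cases $\gamma$ is as in (11), and $j=0$ or $m=1$. Therefore $\delta=(1^{j+1},a+e,1^m)$ is also as in (11), up to reversal.

This completes the proof of the Theorem. ∎
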